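\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip\smallskipamount

\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\title[Upper tails of edge eigenvalues by integration by parts]{Sharp upper tails for the edge eigenvalues of $\beta$-ensembles from one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baslingker recently showed that the right tail of the $k$-th largest eigenvalue of the Hermite and Laguerre $\beta$-ensembles has exponential constant $2\beta k/3$ throughout the moderate deviation range. The lower bound was proved for all $\beta>0$, and the upper bound for $\beta=1$ and $\beta\ge2$. We give a short, self-contained proof of both bounds from the joint density. It rests on a single integration by parts, treats the two ensembles and all $k$ together, and yields the upper bound for every $\beta\ge1$. A brief supplement, which quotes two standard results, extends the upper bound to all $\beta>0$.
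\end{abstract}

\maketitle

\section{Introduction and statements of main results}

The Hermite and Laguerre $\beta$-ensembles extend the eigenvalue laws of Gaussian and Wishart matrices from $\beta=1,2,4$ to all $\beta>0$. Using the tridiagonal models of Dumitriu and Edelman \cite{DE}, Ram\'irez, Rider and Vir\'ag \cite{RRV} proved that the rescaled $k$-th largest eigenvalue has a limit law $TW_\beta^{(k)}$. They also showed that for $k=1$ the right tail of this law is $\exp(-\frac{2\beta}{3}t^{3/2}(1+o(1)))$, an estimate refined in \cite{DV13}. At finite $n$, tail bounds of the correct order for the largest eigenvalue are due to Ledoux and Rider \cite{LR10}, and bounds with the correct constant to Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK25}.

Baslingker \cite{B26} found that the constant for the $k$-th largest eigenvalue is $2\beta k/3$. The upper bound in \cite{B26} starts at $\beta=2$, from multi-path last passage percolation and large deviation principles. It reaches $\beta>2$ by stochastic domination and $\beta=1$ by superposition and decimation. The lower bound couples the tridiagonal matrices to Gaussian ones and estimates their quadratic forms on explicit test vectors. Each ensemble needs its own computation.

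The purpose of this paper is to derive both bounds by calculus on the joint density. None of the tools just listed is used, and the case $k=1$ is not assumed.

\subsection{Moderate deviations in Hermite and Laguerre $\beta$-ensembles}

Let $\beta>0$ and write $\Delta(\lambda)=\prod_{i<j}|\lambda_i-\lambda_j|$. Each ensemble consists of points $\lambda_1>\dots>\lambda_n$ in an interval $J$, with joint density proportional to
\begin{equation}\label{eq:density}
\Delta(\lambda)^\beta\prod_{i=1}^n w(\lambda_i).
\end{equation}
The interval, the weight, the centring $\mu$ and the edge scale $\ell$ are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cccc}
 & J & w(x) & \mu & \ell\\ \hline
\text{Hermite} & \R & e^{-\beta x^2/4} & 2\sqrt n & n^{-1/6}\\
\text{Laguerre} & (0,\infty) & x^{\frac\beta2(m-n+1)-1}e^{-\beta x/2} & (\sqrt m+\sqrt n)^2 & (mn)^{-1/6}(\sqrt m+\sqrt n)^{4/3}
\end{array}
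\]
Throughout, the Laguerre parameter is an arbitrary real number $m\ge n$.

\begin{theorem}[Right tail upper bound]\label{t:upper}
Let $\beta\ge1$, $k\in\N$ and $\vep>0$. There are $n_0,t_0,\gamma>0$, depending only on $\beta,k,\vep$, such that in both ensembles, for $n\ge n_0$ and $t_0\le t\le\gamma n^{2/3}$,
\[
\P(\lambda_k\ge\mu+t\ell)\le\exp\Big(-\frac{2\beta k}{3}t^{3/2}(1-\vep)\Big).
\]
\end{theorem}

\begin{theorem}[Right tail lower bound]\label{t:lower}
Let $\beta>0$, $k\in\N$ and $\vep>0$. There are $n_0,t_0,\gamma>0$, depending only on $\beta,k,\vep$, such that in both ensembles, for $n\ge n_0$ and $t_0\le t\le\gamma n^{2/3}$,
\[
\P(\lambda_k\ge\mu+t\ell)\ge\exp\Big(-\frac{2\beta k}{3}t^{3/2}(1+\vep)\Big).
\]
\end{theorem}

These two statements contain Theorems 1.1--1.3 of \cite{B26}, and their proofs quote no result from the literature. They also cover $1<\beta<2$ for every $k$, and they require no bound on $m/n$. The results of \cite{B26} on left tails and stochastic domination are not considered here.

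In \cite[Remark 2]{B26} the upper bound is predicted to hold for all $\beta>0$. Our argument confirms this, once it is combined with the FKG inequality and the tightness of the largest eigenvalue.

\begin{theorem}\label{t:small}
Theorem \ref{t:upper} also holds for $0<\beta<1$.
\end{theorem}

\begin{remark}
Letting $n\to\infty$ gives $\P(TW^{(k)}_\beta>t)=\exp(-\frac{2\beta k}{3}t^{3/2}(1+o(1)))$ as $t\to\infty$, for all $\beta>0$ and $k\ge1$. For $k\ge2$, this was obtained in \cite[Theorem 1.5]{B26} when $\beta\ge2/k$.
\end{remark}

\subsection{Conditioning and the loop equation}\label{s:loop}

We collect here what the two proofs have in common. Fix $k<n$ and put $N=n-k$. The constants $c,C,C'$, those implicit in $O(\cdot)$, and the meaning of ``$n$ large'' depend only on $\beta$ and $k$.

\subsubsection{\textbf{The rate function.}}
Set $\sigma(x)=1$, $\alpha=0$ in the Hermite case, and $\sigma(x)=x$, $\alpha=m-n+1$ in the Laguerre case. In both cases
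\begin{equation}\label{eq:pearson}
(\sigma w)'(x)=-\tfrac\beta2(x-\alpha)w(x).
\end{equation}
For $z\in J$ define
\[
a(z)=\frac{z-\alpha}{2\sigma(z)},\qquad b(z)=\frac{N}{\sigma(z)},\qquad D(z)=a(z)^2-b(z).
\]
The zeros of $D$ are $\pm2\sqrt N$ (Hermite) and $(\sqrt{N+\alpha}\pm\sqrt N)^2$ (Laguerre). Let $E$ be the larger one. On $J$, the function $a$ is increasing and $b$ is non-increasing. On $[E,\infty)$ we have $a>0$, so $D$ is increasing there. Put
\[
I(x)=\int_E^x\sqrt{D(z)}\,dz,\qquad x\ge E.
\]
Factoring $D$ shows that $\ell^2D(E+t\ell)$ equals
\[
t\,\frac{\sqrt N+t\ell/4}{\sqrt n}\quad\text{(Hermite)},\qquad
t\,\frac{\sqrt{N(N+\alpha)}+t\ell/4}{\sqrt{mn}}\cdot\frac{\mu^2}{(E+t\ell)^2}\quad\text{(Laguerre)}.
\]
In the Laguerre case $N+\alpha=m-k+1$ and $4\ell/\mu\le\ell/\sqrt{mn}\le(4/n)^{2/3}$. In both cases $0\le\mu-E\le4kn^{-1/3}\ell$. Hence, for $n$ large,
\begin{equation}\label{eq:edge}
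E\le\mu\le E+\ell,\qquad \ell^2D(E+t\ell)=t\big(1+O((1+|t|)n^{-2/3})\big)\quad\text{for }|t|\le n^{2/3},
\end{equation}
and therefore
\begin{equation}\label{eq:rate}
I(E+t\ell)=\tfrac23t^{3/2}\big(1+O(tn^{-2/3})\big)\quad\text{for }1\le t\le n^{2/3}.
\end{equation}

\subsubsection{\textbf{The density of the top $k$ points.}}
Call a function $\omega$ \emph{admissible} if
\[
\omega(x)=\mathbf 1_{\{x<d_1\}}\prod_i(d_i-x)^{q_i}
\]
for finitely many points $d_1<d_2<\cdots$ of $J$ and real exponents $q_i$, with $q_1>0$. Write $\langle\cdot\rangle_\omega$ for expectation under the probability density on $J^N$ proportional to
\[
\rho_\omega(x)=\Delta(x)^\beta\prod_{j=1}^Nw(x_j)\omega(x_j),
\qquad\text{and let}\qquad s(z)=\sum_{j=1}^N\frac1{z-x_j}.
\]

Let $W=\{y\in J^k:y_1>\dots>y_k\}$, and for $y\in W$ let $\omega_y(x)=\prod_{i=1}^k(y_i-x)_+^\beta$. By \eqref{eq:density}, the density of $(\lambda_1,\dots,\lambda_k)$ on $W$ is
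\[
f(y)=\text{const}\cdot\Delta(y)^\beta\prod_{i=1}^kw(y_i)\int_{J^N}\rho_{\omega_y}(x)\,dx,
\]
and $\langle\cdot\rangle_{\omega_y}$ describes the other $N$ points given that the top $k$ equal $y$. Differentiating under the integral produces only the integrable singularities $(y_k-x_j)^{\beta-1}$. So $f$ is positive and $C^1$ on $W$. Since $w'/w=-\beta a-\sigma'/\sigma$ by \eqref{eq:pearson},
\begin{equation}\label{eq:force}
\partial_i\log f(y)=\Phi_y(y_i)+\sum_{j\ne i}\frac{\beta}{y_i-y_j},
\end{equation}
where, for $z\ge y_k$,
\[
\Phi_y(z)=\beta\big(S_y(z)-a(z)\big)-\frac{\sigma'(z)}{\sigma(z)},\qquad S_y(z)=\langle s(z)\rangle_{\omega_y}.
\]

\subsubsection{\textbf{Integration by parts.}}
All our information about $\Phi_y$ comes from the following form of the first loop equation.

\begin{lemma}\label{l:loop}
Let $\omega$ be admissible and $z>d_1$. With $s,s',a,b$ evaluated at $z$,
\begin{equation}\label{eq:loop}
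\big\langle s^2+s'-2as+b\big\rangle_\omega
=\frac2\beta\bigg\langle\sum_{j=1}^N\frac{\sigma(x_j)}{\sigma(z)(z-x_j)}\Big(-\frac{\omega'(x_j)}{\omega(x_j)}-\frac1{z-x_j}\Big)\bigg\rangle_\omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $v(x)=\sigma(x)/(z-x)$. As a function of $x_j\in J\cap(-\infty,d_1)$, the product $v(x_j)\rho_\omega$ is absolutely continuous and tends to $0$ at both ends. Its derivative is integrable over $J^N$, because $\beta,q_1>0$. This derivative therefore has integral zero. Summing over $j$ and using \eqref{eq:pearson}, we get
\[
\bigg\langle\sum_jv(x_j)\Big(\frac1{z-x_j}+\frac{\omega'(x_j)}{\omega(x_j)}\Big)
-\frac\beta2\sum_j\frac{x_j-\alpha}{z-x_j}
+\beta\sum_{i<j}\frac{v(x_i)-v(x_j)}{x_i-x_j}\bigg\rangle_\omega=0.
\]
The second sum is $(z-\alpha)s-N=\sigma(z)(2as-b)$. As $\sigma$ is affine, $v(x)$ differs from $\sigma(z)/(z-x)$ by a constant, so the third sum is
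\[
\sum_{i<j}\frac{\sigma(z)}{(z-x_i)(z-x_j)}=\frac{\sigma(z)}2(s^2+s').
\]
Dividing by $\beta\sigma(z)/2$ gives \eqref{eq:loop}.
\end{proof}

The use of loop equations for $\beta$-ensembles goes back to Johansson \cite{J98}. The work closest to ours in method is that of Borot and Nadal \cite{BN12}. For the Hermite ensemble and $k=1$, they combine \eqref{eq:force} with the loop equations of the conditioned ensemble to obtain an expansion in the large deviation regime, and they pass to the edge heuristically. Bourgade, Mody and Pain \cite{BMP22} derive from loop equations a right tail bound $Ce^{-ct^{3/4}}$ for general potentials. It is also known that integration by parts gives linear differential equations for averaged characteristic polynomials; see Aomoto \cite{A87} for the classical computation of such an average, and \cite{BH26} for a recent use of these equations. What we add is that two one-sided consequences of \eqref{eq:loop} determine the sharp constant, with no expansion and no concentration estimate.

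\subsection{Outline of the proofs}
If one ignores $s'$, the fluctuations of $s$ and the right side of \eqref{eq:loop}, the equation reads $(S_y-a)^2=D$. This suggests $\Phi_y\approx-\beta\sqrt D$, so that moving $k$ points from $E$ to $x$ should cost a factor $e^{-\beta kI(x)}$.

\subsubsection{\textbf{Upper bounds for the right tails.}} For a suitable $\omega$, the right side of \eqref{eq:loop} is non-negative. The result is a linear differential inequality for a polynomial, which forces $\Phi_y(y_i)\le-\beta\sqrt{D(y_i)}$ with no error term. We then translate the top $k$ points.

\subsubsection{\textbf{Lower bounds for the right tails.}} In this direction Jensen's inequality disposes of the fluctuations. The remaining errors at $z=y_k+\ell$ are controlled by $S_y(y_k)-S_y(z)$, and this same quantity enters $\Phi_y(y_k)$ with a favourable sign. We then move $y_k$ to the right, carrying along the points just above it.

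\subsection*{Organization of this paper} Section \ref{s:lower} proves Theorem \ref{t:lower} and Section \ref{s:upper} proves Theorem \ref{t:upper}. They can be read in either order. Section \ref{s:small} proves Theorem \ref{t:small} and is not needed for the other two.

\section{Lower bounds for right tails}\label{s:lower}

Let $\phi(r)=(1-r)_+^2$, and define a $C^1$ vector field on $W$ by
\[
V_i(y)=\phi\Big(\frac{y_i-y_k}{\ell}\Big),\qquad 1\le i\le k.
\]
Thus $0\le V_i\le1$, $V_k=1$, and $V_i=0$ if $y_i\ge y_k+\ell$. Write $D_\pm=\max(\pm D,0)$.

\begin{lemma}\label{l:lower}
Suppose that $\beta N\ge2$. There are $c,C>0$ such that for all $y\in W$ and $z\ge y_k+\ell$,
\[
\frac{\dv(fV)}{f}(y)\ge c\,\ell D_-(z)-\beta k\sqrt{D_+(z)}-\frac C\ell.
\]
\end{lemma}

\begin{proof}
Put $u=S_y(z)-a(z)$ and $\delta=S_y(y_k)-S_y(z)\ge0$. For $x\in J$ with $x<y_k$ we have
\[
0<\sigma(x)\le\sigma(z),\qquad 0\le-\frac{\omega_y'(x)}{\omega_y(x)}\le\frac{\beta k}{y_k-x},\qquad 0\le\frac1{z-x}\le\frac1{y_k-x}.
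\]
Apply Jensen's inequality and then \eqref{eq:loop}, moving $s'=-\sum_j(z-x_j)^{-2}$ to the right side:
\begin{equation}\label{eq:jensen}
u^2-D(z)\le\big\langle s^2-2as+b\big\rangle_{\omega_y}
\le\bigg\langle\sum_j\frac{2k+1}{(z-x_j)(y_k-x_j)}\bigg\rangle_{\omega_y}
=\frac{(2k+1)\delta}{z-y_k}\le\frac{(2k+1)\delta}{\ell}.
\end{equation}

Next, $\Phi_y-\frac\beta2S_y=\frac\beta2S_y-\beta a-\sigma'/\sigma$ is non-increasing on $[y_k,\infty)$. Indeed, $S_y$ and $-a$ decrease, and in the Laguerre case $\frac\beta2S_y'(r)\le-\frac{\beta N}{2r^2}\le-\frac1{r^2}$ because all $x_j$ are positive. It follows that $\Phi_y(y_k)\ge\Phi_y(z)+\beta\delta/2$, and that $\Phi_y(y_i)\ge\Phi_y(z)$ whenever $V_i\ne0$. Also $\Phi_y(z)\ge-\beta|u|-1/\ell$, since $z\ge\ell$ in the Laguerre case. By \eqref{eq:force} and the bound $|\phi'|\le2$ on $[0,\infty)$,
\begin{equation}\label{eq:div}
\frac{\dv(fV)}f=\sum_iV_i\,\Phi_y(y_i)+\beta\sum_{i<j}\frac{V_i-V_j}{y_i-y_j}+\dv V
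\ge\frac{\beta\delta}2-\beta k|u|-\frac{\beta k^2+3k}{\ell}.
\end{equation}
Finally, \eqref{eq:jensen} gives $\delta\ge\ell D_-(z)/(2k+1)$, and also
\[
k|u|\le k\sqrt{D_+(z)}+k\sqrt{(2k+1)\delta/\ell}\le k\sqrt{D_+(z)}+\frac\delta4+\frac{k^2(2k+1)}{\ell}.
\]
Substituting in \eqref{eq:div} proves the lemma, with $c=\beta/(8k+4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
With $c,C$ as in Lemma \ref{l:lower}, let $L=1+2(C+1)/c$ and $x_0=E-L\ell$. For $n$ large, \eqref{eq:edge} shows that $D\le0$ on $[x_0,E]$ and that $c\,\ell^2D_-(x_0+\ell)\ge C+1$. Taking $z=\max(y_k,x_0)+\ell$ in the lemma, we obtain
\[
\frac{\dv(fV)}{f}(y)\ge\psi(y_k),\qquad\text{where}\quad
\psi(r)=\begin{cases}1/\ell,&r\le x_0,\\ -\beta k\sqrt{D_+(r+\ell)}-C/\ell,&r>x_0.\end{cases}
\]

Let $T_h$, $h\ge0$, be the flow of $V$. We have $(T_hy)_k=y_k+h$, and all coordinates of $T_hy$ solve the same scalar equation $d\xi/dh=\phi((\xi-y_k-h)/\ell)$, so they stay in order. Hence $T_h$ maps the slice $\{y_k=r\}$ of $W$ injectively into the slice $\{y_k=r+h\}$, with Jacobian $\det\nabla T_h$. By Liouville's formula,
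\[
\frac d{dh}\log\big(f(T_hy)\det\nabla T_h(y)\big)=\frac{\dv(fV)}f(T_hy)\ge\psi(y_k+h).
\]
Let $g(r)$ be the integral of $f$ over the slice $\{y_k=r\}$, so that $g$ is the density of $\lambda_k$ (for $k=1$, $g=f$). Integrating the last inequality in $h$, exponentiating, and integrating over the slice gives
\begin{equation}\label{eq:g}
g(r')\ge g(r)\exp\Big(\int_r^{r'}\psi\Big)\qquad\text{for }r\le r'\text{ in }J.
\end{equation}

Now let $t\ge1$, $x=E+t\ell$ and $A=\beta kI(x+2\ell)+C(t+L+1)$. We use \eqref{eq:g} twice. For $r\le x_0$ it gives $g(r)\le g(x_0)e^{-(x_0-r)/\ell}$, so $\P(\lambda_k\le x_0)\le\ell g(x_0)$. For $r\in[x_0,x]$ and $r'\in[x,x+\ell]$ it gives $g(r)\le e^Ag(r')$, so $\ell g(r)\le e^A\,\P(\lambda_k\ge x)$. Therefore
\[
1\le\ell g(x_0)+\int_{x_0}^xg(r)\,dr+\P(\lambda_k\ge x)\le(t+L+2)\,e^A\,\P(\lambda_k\ge x).
\]
Replacing $t$ by $t+1$ and recalling that $\mu\le E+\ell$, we conclude that
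\[
\P(\lambda_k\ge\mu+t\ell)\ge\exp\big(-\beta kI(E+(t+3)\ell)-C't\big),\qquad t\ge1.
\]
For $t\le n^{2/3}/2$, \eqref{eq:rate} shows that the exponent is $-\frac{2\beta k}3t^{3/2}(1+O(t^{-1/2}+tn^{-2/3}))$. It remains to take $t_0$ large and $\gamma$ small.
\end{proof}

\section{Upper bounds for right tails}\label{s:upper}

For $\beta>1$, the condition on the index in the next lemma holds automatically. Smaller $\beta$ is allowed for the sake of Section \ref{s:small}.

\begin{lemma}\label{l:upper}
Let $y\in W$, and let $i\le k$ satisfy $\beta(k-i+1)>1$. If $y_i\ge E$, then $\Phi_y(y_i)\le-\beta\sqrt{D(y_i)}$.
\end{lemma}

\begin{proof}
Consider the polynomial
\[
G(z)=\bigg\langle\prod_{j=1}^N\frac{z-x_j}{y_i-x_j}\bigg\rangle_{\omega_y}.
\]
It satisfies $G(y_i)=1$ and $G'(y_i)=S_y(y_i)$, and both $G$ and $G'$ are positive on $[y_i,\infty)$. Fix $z>y_i$ and let
\[
\omega(x)=\omega_y(x)\,\frac{z-x}{y_i-x}.
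\]
This function is admissible, since its exponent at $y_k$ is $\beta$ if $i<k$, and $\beta-1>0$ if $i=k$. Differentiating the product in $G$ shows that
\[
\langle s(z)\rangle_\omega=\frac{G'(z)}{G(z)},\qquad\langle s(z)^2+s'(z)\rangle_\omega=\frac{G''(z)}{G(z)}.
\]
Moreover, for $x<y_k$,
\[
-\frac{\omega'(x)}{\omega(x)}-\frac1{z-x}=\sum_{j=1}^k\frac\beta{y_j-x}-\frac1{y_i-x}\ge\frac{\beta(k-i+1)-1}{y_i-x}\ge0.
\]
So \eqref{eq:loop} gives
\[
G''(z)-2a(z)G'(z)+b(z)G(z)\ge0,\qquad z>y_i.
\]
As $a$ increases and $b$ does not, the inequality remains true with $a(y_i),b(y_i)$ in place of $a(z),b(z)$. In terms of the positive numbers $r_\pm=a(y_i)\pm\sqrt{D(y_i)}$, it then says that
\[
z\longmapsto e^{-r_+z}\big(G'(z)-r_-G(z)\big)
\]
is non-decreasing on $[y_i,\infty)$. This function tends to $0$ at infinity because $G$ is a polynomial, so it is non-positive at $y_i$. Thus $S_y(y_i)\le a(y_i)-\sqrt{D(y_i)}$. Since $\sigma'/\sigma\ge0$, the lemma follows.
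\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Suppose first that $\beta>1$. Let $\mathbf e=(1,\dots,1)$, and take $y\in W$ with $y_k\ge E$. The pair terms in \eqref{eq:force} cancel when summed over $i$. Hence Lemma \ref{l:upper} and the monotonicity of $D$ give, for $h\ge0$,
\[
\frac d{dh}\log f(y+h\mathbf e)\le-\beta\sum_{i=1}^k\sqrt{D(y_i+h)}\le-\beta k\sqrt{D(E+h)}.
\]
So $f(y+h\mathbf e)\le e^{-\beta kI(E+h)}f(y)$. Integrating over $\{y\in W:y_k\ge E\}$ yields
\begin{equation}\label{eq:exact}
\P(\lambda_k\ge E+h)\le e^{-\beta kI(E+h)},\qquad h\ge0.
\end{equation}
The left side is continuous in $\beta$ by dominated convergence, and $E$ and $I$ do not depend on $\beta$. Thus \eqref{eq:exact} holds for $\beta=1$ as well. Take $h=t\ell$. Since $\mu\ge E$, the theorem follows from \eqref{eq:rate}, with $t_0=1$ and $\gamma$ small.
\end{proof}

\begin{remark}
Inequality \eqref{eq:exact} holds for all $n>k$ and all $h\ge0$. For $\beta=2$, bounds of this form were previously obtained from superadditivity and large deviations; see \cite{J00,L07} for $k=1$ and \cite{B26} for general $k$.
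\end{remark}

\section{Upper bounds for $\beta<1$}\label{s:small}

For small $\beta$, Lemma \ref{l:upper} requires a few conditioned points below those being moved, and these must be kept out of the way. For this we quote two results.

\begin{enumerate}
\item[(a)] \emph{Edge convergence} \cite{RRV}. For every $\beta>0$, the variable $(\lambda_1-\mu)/\ell$ converges in law to $TW_\beta^{(1)}$ as $n\to\infty$. In the Laguerre case this holds along every sequence $m=m_n>n-1$.
\item[(b)] \emph{The FKG inequality} \cite{KR80}. Let $\pi$ be a probability density on $\R^N$ such that $\pi(x\vee x')\pi(x\wedge x')\ge\pi(x)\pi(x')$ for all $x,x'$. Then any two square-integrable, coordinatewise non-increasing functions have non-negative covariance under $\pi$.
\end{enumerate}
The application of such inequalities to ordered eigenvalues is classical; see \cite{DH78,KR80}.

\begin{proof}[Proof of Theorem \ref{t:small}]
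Let $\pi$ be the density of the ordered ensemble of $n-k$ points with the same weight $w$. In the Laguerre case its parameters are $(n-k,m-k)$. Its centring is at most $\mu$, and its scale is asymptotic to $\ell$, uniformly in $m$. By (a), there is $L=L(\beta)>0$ such that, with $x_*=\mu+L\ell$ and $n$ large, the event $\{x_1\le x_*\}$ has $\pi$-probability at least $1/2$.

The density $\pi$ is a product of functions of one coordinate and of the factors $(x_i-x_j)_+^\beta$, $i<j$. Each of these satisfies the hypothesis of (b), the latter because $r\mapsto r_+^\beta$ is log-concave. Given $(\lambda_1,\dots,\lambda_k)=y$, the other points have density proportional to $\pi(x)\prod_j\omega_y(x_j)$. Both $\prod_j\omega_y(x_j)$ and $\mathbf 1_{\{x_1\le x_*\}}$ are non-increasing, so (b) gives $\P(\lambda_{k+1}\le x_*\mid\lambda_1,\dots,\lambda_k)\ge1/2$. Consequently
\begin{equation}\label{eq:gap}
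\P(\lambda_k\ge x_*+h)\le2\,\P(\lambda_k\ge x_*+h,\ \lambda_{k+1}\le x_*).
\end{equation}

Let $p=\lfloor1/\beta\rfloor$, and from now on define $W,f,D,E,I$ with $k+p$ in place of $k$. Since $\beta(p+1)>1$, Lemma \ref{l:upper} applies to every index $i\le k$. Let $\mathbf e\in\R^{k+p}$ consist of $k$ ones followed by $p$ zeros, and let $B=\{y\in W:y_k>x_*\ge y_{k+1}\}$. For $y\in B$ and $h>0$, we get from \eqref{eq:force}, $x_*\ge E$ and $\beta p\le1$ that
\[
\frac d{dh}\log f(y+h\mathbf e)\le-\beta k\sqrt{D(E+h)}+\sum_{i\le k<j\le k+p}\frac\beta{y_i+h-y_j}\le-\beta k\sqrt{D(E+h)}+\frac kh.
\]
Let $t\ge L+1$ and $h=(t-L)\ell$. Integrating from $\ell$ to $h$ gives
\[
f(y+h\mathbf e)\le t^k\,e^{-\beta k(I(E+h)-I(E+\ell))}f(y+\ell\mathbf e).
\]
The integral of $f(y+h\mathbf e)$ over $B$ is the probability on the right of \eqref{eq:gap}, and that of $f(y+\ell\mathbf e)$ is at most $1$. Hence
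\[
\P(\lambda_k\ge\mu+t\ell)\le2t^k\exp\big(-\beta kI(E+(t-L)\ell)+\beta kI(E+\ell)\big).
\]
By \eqref{eq:rate}, this proves the theorem for $t_0$ large and $\gamma$ small.
\end{proof}

\end{document}
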